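\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ubar}{\overline u}
\newcommand{\nub}{\overline\nu}
\newcommand{\wt}{\widetilde w}
\newcommand{\wh}{\widehat w}
\newcommand{\one}{\mathbf 1}
\newcommand{\auth}{\textsc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Convergence of large time step and second-order\\ finite volume schemes for non-convex conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar conservation laws in one space dimension with data of bounded variation, and three classical schemes that diminish the total variation without being monotone: LeVeque's large time step Godunov scheme, and the minmod versions of the Nessyahu--Tadmor and MUSCL--Hancock schemes. We prove that each of them, with no modification, converges to the entropy solution whenever the flux has at most one inflection point. For the large time step scheme the Courant number may be arbitrarily large, and may even tend to infinity. With two inflection points, each of the three schemes can converge to a wrong weak solution. This settles a conjecture made by LeVeque in 1984: it holds for convex and for convex-concave fluxes, and it is false in general. The proof rests on a discrete entropy inequality for the total flux of waves through a half-line.
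\end{abstract}

\section{Introduction}

The convergence theory of finite volume methods for the conservation law
\begin{equation}\label{claw}
\del_t u+\del_x f(u)=0,\qquad u(0,\cdot)=u_0,\qquad t>0,\ x\in\RR,
\end{equation}
was first developed for monotone schemes, which satisfy a discrete form of every entropy inequality \cite{CM}. Monotone schemes are only first-order accurate, and in their usual explicit form they require small time steps. Schemes that are merely total variation diminishing (TVD) were introduced to overcome these limitations \cite{Harten,LeVeque,NT,vanLeer}. Their limits are weak solutions of \eqref{claw}, but it is much harder to decide whether they are entropy solutions. Non-convex fluxes, such as the Buckley--Leverett flux of two-phase flow, are the most delicate case.

In this paper we answer two questions of this kind. The first concerns the \emph{large time step Godunov scheme}, in which the waves issued from neighboring Riemann problems pass through one another with unchanged speed and strength. LeVeque \cite{LeVeque} proved that this scheme is TVD for every Courant number, and conjectured that it always converges to the entropy solution. Wang and Warnecke \cite{WW} confirmed this for monotone data and, under conditions on the flux, for Courant numbers up to a value slightly above one. Further classes of data were treated in \cite{WWZ}; see also \cite{LAFS}. To our knowledge, the conjecture has remained open for general data even for the Burgers equation.

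The second question concerns \emph{second-order schemes with the minmod limiter}. Following Osher \cite{Osher}, convergence has been established for various schemes of this type by Nessyahu and Tadmor \cite{NT}, Lions and Souganidis \cite{LS}, Yang \cite{Yang1,Yang2}, LeFloch and Liu \cite{LL}, and Popov and Trifonov \cite{PT}. All these results assume a convex flux. For general fluxes, the available theory applies to schemes that have been altered or designed for the purpose, for instance through mesh-dependent bounds on the antidiffusion \cite{CL}, through a special reconstruction \cite{BBP}, or by enforcing infinitely many entropy conditions \cite{WS}. In the computations of Kurganov, Petrova, and Popov \cite{KPP} with non-convex fluxes, compressive limiters selected wrong solutions while minmod selected the right one. We know of no convergence proof for an unmodified minmod scheme with a non-convex flux.

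Our main result is that the two questions have the same answer. For an arbitrary $C^1$ flux, every shock in a limit of these schemes satisfies Lax's inequalities. Consequently the schemes converge to the entropy solution when $f$ has at most one inflection point. We also show by examples that this fails when $f$ has two.

Our argument bears some resemblance to the formulation of the finite volume method by Giesselmann and LeFloch \cite{GL}. There the unknown attached to a spacelike face is the \emph{total flux} through it, and entropy inequalities for this quantity follow from a convex decomposition of its update, a technique originating in \cite{Tadmor,CL}. Their analysis requires monotone numerical fluxes. We measure a different quantity, namely the total flux of \emph{waves} through a spacelike half-line,
\[
w(t,x)=\TV\big(u(t,\cdot);(-\infty,x)\big).
\]
This function is monotone in $x$ however much $u$ oscillates, and it is transported by the scheme except when waves of opposite signs cancel. Near almost every point of a shock, cancellation is negligible. We prove one entropy inequality for $w$, at a very low level $p$. It says that the leftmost $p$ units of variation travel no faster than the characteristic speed of the left state. Since they must remain with the shock, Lax's inequality follows. No entropy inequality for $u$ is needed.

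Several ideas are borrowed. The bookkeeping of waves and cancellations goes back to Glimm and Lax \cite{GlimmLax}, and labeling waves by the cumulative variation is used by Bianchini and Modena \cite{BM}. The incremental form of a TVD scheme is due to Harten \cite{Harten}. Testing admissibility by magnifying the numerical solution at a shock is the strategy of Yang \cite{Yang1,Yang2}. For linear fluxes, the $\ell^2$ stability of minmod schemes was proved in \cite{KPT}.

The paper is organized as follows. Section 2 recalls the admissibility conditions for solutions of bounded variation. In Section 3 we define the schemes and state our results. Section 4 contains the convex decomposition and the one-step entropy inequality, and Section 5 the global estimate and the convergence proof. The counterexamples are collected in an appendix.

\section{Conservation laws with non-convex flux}

\subsection{Weak solutions}

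Throughout, $f\in C^1(\RR)$. We work with bounded weak solutions $u$ of \eqref{claw} such that $t\mapsto u(t)$ is Lipschitz continuous into $L^1_{\rm loc}$ and $\sup_t\TV(u(t))<\infty$. We call them \emph{BV solutions}.

We use the following consequences of the structure theory of BV functions \cite[Chapter 3]{AFP} and of the Rankine--Hugoniot relation. Up to a set of zero length, the jump set of a BV solution is contained in countably many $C^1$ graphs $x=\gamma(t)$. For almost every $t$ such that $(t,\gamma(t))$ is a jump point, the two traces are the one-sided limits $u_\pm=u(t,\gamma(t)\pm)$, and
\begin{equation}\label{RH}
u_-\ne u_+,\qquad \gamma'(t)=\sigma:=\frac{f(u_+)-f(u_-)}{u_+-u_-}.
\end{equation}
The words ``almost every jump'' refer to these points.

\subsection{Entropy solutions}

A jump satisfies \emph{Oleinik's condition} if
\begin{equation}\label{Oleinik}
\sgn(u_+-u_-)\big(f(v)-f(u_-)-\sigma(v-u_-)\big)\ge0
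\quad\text{for all $v$ between $u_-$ and $u_+$.}
\end{equation}
By the chain rule for BV functions, the entropy production of a BV solution is carried by its jump set. Hence a BV solution is an entropy solution if and only if almost every jump satisfies \eqref{Oleinik} \cite{Volpert}. The entropy solution is unique \cite{Kruzkov}. Condition \eqref{Oleinik} implies \emph{Lax's inequalities}
\begin{equation}\label{Lax}
f'(u_-)\ge\sigma\ge f'(u_+).
\end{equation}

\begin{definition}
The flux has {\rm at most $k$ inflection points} on an interval if that interval is the union of $k+1$ intervals on each of which $f$ is convex or concave. Affine parts are allowed.
\end{definition}

\begin{lemma}\label{LaxOl}
If $f$ has at most one inflection point between $u_-$ and $u_+$, then \eqref{Lax} implies \eqref{Oleinik}.
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ and $f(v)$ by $-f(-v)$ if necessary, we assume $u_-<u_+$. The function $g(v)=f(v)-f(u_-)-\sigma(v-u_-)$ vanishes at $u_\pm$, and $g'(u_-)\ge0\ge g'(u_+)$. If $g$ is concave, then $g\ge0$. Otherwise split $[u_-,u_+]$ into two intervals of convexity or concavity. On a convex piece containing $u_-$ we have $g'\ge0$, and on a convex piece containing $u_+$ we have $g'\le0$. So $g\ge0$ on every convex piece. On a remaining concave piece, $g$ is non-negative at both ends and hence throughout.
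\end{proof}

\section{Convergence theory}

\subsection{Three finite volume schemes}

A \emph{grid function} $u$ takes a constant value $u_j$ on each cell $(y_{j-1},y_j)$ of a grid. We denote the cell centers by $x_j$ and the jumps by $\Delta_j=u_{j+1}-u_j$. One time step of size $\tau$ maps $u$ to a grid function $Su$.

\paragraph{(G) The large time step Godunov scheme.}
The cells have length at most $h$ and need not be equal. Let $R_j(t,x)$ be the entropy solution of the Riemann problem with states $u_j,u_{j+1}$ separated at $y_j$. Then $Su$ consists of the cell averages of
\begin{equation}\label{LTS}
u+\sum_j\big(R_j(\tau,\cdot)-R_j(0,\cdot)\big).
\end{equation}
When the Courant number is at most one, this is the usual Godunov scheme.

\medskip
The other two schemes use cells of equal length $h$, a fixed ratio $\lambda=\tau/h$, and the minmod slopes
\[
s_j=\tfrac12(\sgn\Delta_{j-1}+\sgn\Delta_j)\min(|\Delta_{j-1}|,|\Delta_j|).
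\]

\paragraph{(NT) The Nessyahu--Tadmor scheme.}
The grid is shifted by $h/2$ at each step. With $u_j^*=u_j-\frac\lambda2f'(u_j)s_j$, the new value on $(x_j,x_{j+1})$ is
\begin{equation}\label{NTs}
(Su)_{j+1/2}=\tfrac12(u_j+u_{j+1})+\tfrac18(s_j-s_{j+1})-\lambda\big(f(u_{j+1}^*)-f(u_j^*)\big).
\end{equation}

\paragraph{(MH) The MUSCL--Hancock scheme.}
One sets
\begin{equation}\label{MHs}
\begin{aligned}
u_j^\pm&=u_j\pm\tfrac12s_j-\tfrac\lambda2\big(f(u_j+\tfrac12s_j)-f(u_j-\tfrac12s_j)\big),\\
(Su)_j&=u_j-\lambda\big(F(u_j^+,u_{j+1}^-)-F(u_{j-1}^+,u_j^-)\big).
\end{aligned}
\end{equation}
Here $F$ is an \emph{upwind flux}, meaning that $F(a,a)=f(a)$ and, for $a\le a'$ and $b\le b'$,
\begin{equation}\label{upw}
0\le F(a',b)-F(a,b)\le\int_a^{a'}\max(f',0),\qquad
0\le F(a,b)-F(a,b')\le\int_b^{b'}\max(-f',0).
\end{equation}
The Godunov and Engquist--Osher fluxes are of this type.

\subsection{Convergence and non-convergence results}

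We set $u_h(t)=S^nu_h^0$ for $n\tau\le t<(n+1)\tau$.

\begin{definition}\label{adm}
A sequence of approximations $u_h$ with $h,\tau\to0$ is {\rm admissible} if the data $u_h^0$ are uniformly bounded, satisfy $\TV(u_h^0)\le V$, converge to $u_0$ in $L^1_{\rm loc}$, and the following holds.
\begin{itemize}
\item For {\rm (G)}, one has $\tau\ge\lambda_0h$ for some $\lambda_0>0$. We let $I$ be a compact interval containing all numbers within $2V$ of the initial values.
\item For {\rm (NT)} and {\rm (MH)}, the initial values lie in a compact interval $I$ for which $\nub:=\lambda\max_I|f'|$ satisfies
\begin{equation}\label{CFL}
\nub<\tfrac12(\sqrt7-2)\approx0.32\quad\text{for {\rm (NT)}},\qquad
\nub\le\tfrac13\quad\text{for {\rm (MH)}}.
\end{equation}
\end{itemize}
\end{definition}

The cell averages of any $u_0\in BV(\RR)$ are suitable data. No upper bound on $\tau/h$ is imposed for (G). The condition for (NT) is the strict form of the TVD condition in \cite{NT}.

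\begin{theorem}[Lax's inequalities for a general flux]\label{thmLax}
Let $f\in C^1(\RR)$, and let $u_h$ be an admissible sequence for {\rm (G)}, {\rm (NT)}, or {\rm (MH)}. A subsequence converges in $L^1_{\rm loc}(\RR)$, at every time, to a BV solution of \eqref{claw} with values in $I$. Almost every jump of any such limit satisfies \eqref{Lax}.
\end{theorem}

\begin{theorem}[Convergence to the entropy solution]\label{thmconv}
If, in addition, $f$ has at most one inflection point on $I$, then the whole sequence $u_h(t)$ converges in $L^1_{\rm loc}(\RR)$ to the entropy solution of \eqref{claw}, for every $t\ge0$.
\end{theorem}

This covers all convex or concave fluxes, the cubic flux, and the Buckley--Leverett flux (extended by constants outside $[0,1]$). The hypothesis on $f$ is sharp in the following sense.

\begin{theorem}[Failure with two inflection points]\label{thmfail}
For each of {\rm (G)}, {\rm (NT)}, and {\rm (MH)} with the Godunov flux, there are a $C^1$ flux with two inflection points and an admissible sequence whose limit is not an entropy solution. For {\rm (G)} and {\rm (MH)} the data are the cell averages of a fixed step function, and for {\rm (G)} the Courant number is $4$.
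\end{theorem}

\begin{remark}
Our argument gives no rate of convergence, and it does not cover limiters that are more compressive than minmod.
\end{remark}

\section{Finite volume schemes and the total flux of waves}

\subsection{Convex decomposition of the jumps}

We first write each scheme as a rule that distributes every jump among nearby interfaces. For (NT) and (MH) we use the ratios
\[
\theta_j^-=s_j/\Delta_j\in[0,1],\qquad \theta_j^+=s_{j+1}/\Delta_j\in[0,1],\qquad \theta_j=\theta_j^--\theta_j^+.
\]
If $\Delta_j=0$, then $s_j=s_{j+1}=0$ and we set these ratios to zero. The values $u_j^*$, $u_j^\pm$, and $u_j\pm s_j/2$ are within $|s_j|$ of $u_j$, so they belong to $I$ whenever $u$ takes its values in $I$.

\begin{lemma}[Convex decomposition]\label{decomp}
There are constants $L,C$, independent of $h$ and $\tau$, with the following property. Let $u$ be a grid function of bounded variation with values in $I$. There are probability measures $P_j$, carried by the new interfaces within distance $L\tau$ of $y_j$, and numbers $g_j$, such that
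\begin{equation}\label{kernel}
Su(x)=u(-\infty)+\sum_j\Delta_jP_j\big((-\infty,x)\big),\qquad
\Delta_j\int(y-y_j)\,dP_j(y)=\tau(g_{j+1}-g_j).
\end{equation}
Here $g_j=f(u_j)$ for {\rm (G)}, and $|g_j-f(u_j)|\le C|s_j|$ otherwise. Moreover, $Su(x)$ depends only on the values of $u$ within distance $L\tau$ of $x$. For {\rm (NT)} and {\rm (MH)}, the values of $Su$ lie in $I$.
\end{lemma}

\begin{proof}
The locality statement is clear, since $h\le C\tau$ in all cases. Only the indices with $\Delta_j\ne0$ need attention.

\emph{Scheme (G).} Let $I_j$ be the interval between $u_j$ and $u_{j+1}$. Let $f_j$ be the lower convex envelope of $f$ on $I_j$ if $\Delta_j>0$, and the upper concave envelope if $\Delta_j<0$. The Riemann solution is
\[
R_j(\tau,x)=u_j+\sgn(\Delta_j)\int_{I_j}\one_{\{x>y_j+\tau f_j'(\xi)\}}\,d\xi .
\]
Taking cell averages of $\one_{\{x>z\}}$ replaces its derivative $\delta_z$ by the probability measure $\pi(z)$ that is carried by the two interfaces adjacent to $z$ and has mean $z$. Hence the first identity in \eqref{kernel} holds with
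\begin{equation}\label{PG}
|\Delta_j|\,P_j=\int_{I_j}\pi\big(y_j+\tau f_j'(\xi)\big)\,d\xi .
\end{equation}
The second holds because $f_j=f$ at the endpoints of $I_j$. The bound on the support follows from $|f_j'|\le\max_I|f'|$.

\emph{Scheme (NT).} Put $\nu_j=\lambda f'(u_j)$. By the mean value theorem, $\lambda(f(u_{j+1}^*)-f(u_j^*))=\nu_j^*(u_{j+1}^*-u_j^*)$, where $\nu_j^*$ is a value of $\lambda f'$ between $u_j^*$ and $u_{j+1}^*$. Then \eqref{NTs} reads $(Su)_{j+1/2}=u_j+\beta_j\Delta_j$ with
\begin{equation}\label{beta}
\beta_j=\tfrac12-\nu_j^*+\tfrac18(1-4\nu_j^*\nu_j)\theta_j^--\tfrac18(1-4\nu_j^*\nu_{j+1})\theta_j^+ .
\end{equation}
Therefore $\beta_0\le\beta_j\le1-\beta_0$, where $\beta_0:=\frac38-\nub-\frac12\nub^2$ is positive by \eqref{CFL}. We take $P_j=\beta_j\delta_{x_j}+(1-\beta_j)\delta_{x_{j+1}}$ and $g_j=f(u_j^*)+s_j/(8\lambda)$.

\emph{Scheme (MH).} We have $u_j^\pm=u_j+\frac12(\pm1-\nu_j)s_j$, where $\nu_j$ now denotes a value of $\lambda f'$ within $|s_j|/2$ of $u_j$. Thus $u_{j+1}^\pm-u_j^\pm=\rho_j^\pm\Delta_j$ with
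\begin{equation}\label{rho}
\rho_j^\pm=1\pm\tfrac12(1\mp\nu_{j+1})\theta_j^+\mp\tfrac12(1\mp\nu_j)\theta_j^-\in[\tfrac13,\tfrac53].
\end{equation}
Define $C_j$ and $D_j$ by
\begin{equation}\label{CD}
\begin{aligned}
C_j\Delta_j&=\lambda\big(F(u_{j+1}^+,u_{j+1}^-)-F(u_j^+,u_{j+1}^-)\big),\\
D_j\Delta_j&=\lambda\big(F(u_j^+,u_j^-)-F(u_j^+,u_{j+1}^-)\big),
\end{aligned}
\end{equation}
and by $C_j=D_j=0$ if $\Delta_j=0$. Then $(Su)_j=u_j-C_{j-1}\Delta_{j-1}+D_j\Delta_j$. By \eqref{upw} we have $0\le C_j\le\nub\rho_j^+$ and $0\le D_j\le\nub\rho_j^-$. With \eqref{rho}, this gives
\[
C_j\le\tfrac59,\qquad C_j+D_j\le2\nub(1+\nub)\le1,\qquad C_{j-1}+D_j\le3\nub\le1.
\]
The last inequality keeps the values in $I$. We take $P_j=D_j\delta_{y_{j-1}}+(1-C_j-D_j)\delta_{y_j}+C_j\delta_{y_{j+1}}$ and $g_j=F(u_j^+,u_j^-)$.
\end{proof}

Introduce the measures
\[
\mu=|\del_xu|=\sum_j|\Delta_j|\,\delta_{y_j},\qquad \widetilde\mu=\sum_j|\Delta_j|\,P_j .
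\]
They have the same mass, and \eqref{kernel} gives
\begin{equation}\label{TVD}
|\del_x(Su)|\le\widetilde\mu,\qquad \TV(Su)\le\TV(u),\qquad \|Su-u\|_{L^1}\le L\tau\TV(u).
\end{equation}
The difference $\widetilde\mu-|\del_x(Su)|$ records the cancellation of waves, and its mass is $\TV(u)-\TV(Su)$. Since $Su(-\infty)=u(-\infty)$, scheme (G) also keeps its values in $I$ when started from data with variation at most $V$ and left limit within $V$ of an initial value. This covers every solution considered below.

\subsection{Total flux functions and local entropy inequalities}

In this subsection $u$ has finitely many jumps. The total flux of waves to the left of cell $j$ is
\[
w_j=\sum_{i<j}|\Delta_i| .
\]
For (G), we let $w(x)$ be the step function with these cell values. For (NT) and (MH), we let $w(x)$ be the continuous piecewise linear function with $w(x_j)=w_j$. We call $w$ the \emph{total flux function} of $\mu$. The total flux function $\wt$ of $\widetilde\mu$ is defined in the same way on the new grid.

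Let $p>0$. For any non-decreasing function $w$ that vanishes near $-\infty$ and is at least $p$ near $+\infty$, we consider the total Kruzkov entropy
\begin{equation}\label{Ep}
\begin{aligned}
E_p(w)&=\int_\RR\big((p-w(x))^+-p\one_{\{x<0\}}\big)\,dx\\
&=\max_{x}\Big(px-\int_{-\infty}^xw\Big)
=\min\Big\{\int x\,dm:\ 0\le m\le\del_xw,\ m(\RR)=p\Big\}.
\end{aligned}
\end{equation}
All three expressions equal $\int_0^p\inf\{x:w(x)>\xi\}\,d\xi$. Thus $E_p(w)/p$ is the mean position of the leftmost $p$ units of variation. The functional $E_p$ is non-increasing in $w$, and translating $w$ to the right by $b$ adds $pb$ to it.

The second-order schemes will be compared with the minmod scheme for linear advection. For $\vartheta\in[0,1]$ and $\theta\in[-1,1]$, put
\begin{equation}\label{B}
B(\vartheta,\theta)=1-\vartheta+\tfrac12\vartheta(1-\vartheta)\theta .
\end{equation}
Note that $0\le B\le1$ and $\del_\vartheta B\le-\frac12$.

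\begin{lemma}[Entropy inequality for linear advection]\label{linear}
In the setting of {\rm (NT)} and {\rm (MH)}, let $\vartheta\in[0,1]$, $b\in\RR$, and $0<p\le\TV(u)$. Let $\wh$ be the piecewise linear function with nodes $z_j=x_{j+1}-\vartheta h+b$ and values
\[
\wh(z_j)=w_j+B(\vartheta,\theta_j)|\Delta_j| .
\]
Then $\wh$ is non-decreasing and $E_p(\wh)\le E_p(w)+pb$.
\end{lemma}

\begin{proof}
Monotonicity follows from $w_j\le\wh(z_j)\le w_{j+1}$. By scaling and translation we may assume $x_j=j$ and $b=0$. In view of the second expression in \eqref{Ep}, it suffices to prove that
\begin{equation}\label{prim}
\int_{-\infty}^x(\wh-w)\ge0\qquad\text{for all }x .
\end{equation}
With $\varsigma_j=|s_j|$ and $\kappa=\frac12\vartheta(1-\vartheta)$, we have
\[
\wh(z_j)=\vartheta w_j+(1-\vartheta)w_{j+1}+\kappa(\varsigma_j-\varsigma_{j+1}).
\]
So the left side of \eqref{prim} is linear in the pair of sequences $(w,\varsigma)$. A pair that vanishes near $-\infty$ is determined by the numbers
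\[
a_j=w_{j+1}-w_j-\varsigma_j,\qquad a_j'=w_j-w_{j-1}-\varsigma_j .
\]
For our pair these are non-negative, by the definition of minmod, and only finitely many are non-zero. Hence $(w,\varsigma)$ is a finite non-negative combination of translates of
\[
(w_j,\varsigma_j)=(j^+,\one_{\{j>0\}})\qquad\text{and}\qquad (w_j,\varsigma_j)=(-j^+,-\one_{\{j\ge0\}}).
\]
Indeed, the first pair has $a_0=1$, the second has $a_0'=1$, and all their other coefficients vanish.

It remains to check \eqref{prim} for these two pairs. Let $\Lambda(x)=(1-|x|)^+$. The interpolant of $x^+$ at the nodes $z_j$ exceeds $x^+$ by the tent function
\[
T(x)=\min\big((1-\vartheta)(x+\vartheta),\ \vartheta(1-\vartheta-x)\big)^+ ,
\]
which is supported in $[z_{-1},z_0]=[-\vartheta,1-\vartheta]$ and has integral $\kappa$. For the first pair, $\wh(z_j)=z_j^+$ except that $\wh(z_0)=z_0-\kappa$. For the second, $\wh(z_j)=-z_j^+$ except that $\wh(z_{-1})=\kappa$. Thus, respectively,
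\[
\wh-w=T-\kappa\Lambda(\cdot-z_0)\qquad\text{and}\qquad \wh-w=\kappa\Lambda(\cdot-z_{-1})-T .
\]
Since $\kappa\le1-\vartheta$, the first function is non-negative for $x\le0$. It is non-increasing on $[0,z_0]$ and non-positive for $x\ge z_0$. The second is non-negative for $x\le z_{-1}$ and non-increasing on $[z_{-1},0]$. Since $\kappa\le\vartheta$, it is non-positive for $x\ge0$. Each function is therefore first non-negative and then non-positive, and has integral zero. This proves \eqref{prim}.
\end{proof}

We now come to the main estimate. It places no smallness condition on $u$, and a strong jump may lie right next to the leftmost waves.

\begin{lemma}[Entropy inequality for the leftmost waves]\label{tail}
For each of the three schemes, given $\ubar\in I$ and $\delta>0$, there are $\eps,p_0>0$, independent of $h$ and $\tau$, with the following property. If $u$ has values in $I$ and finitely many jumps, $|u(-\infty)-\ubar|\le\eps$, and $0<p\le\min(p_0,\TV(u))$, then
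\begin{equation}\label{onestep}
E_p(\wt)\le E_p(w)+p\tau\big(f'(\ubar)+\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
Step 1: Scheme (G). Choose $\eps$ so that $f'\le f'(\ubar)+\delta$ within distance $2\eps$ of $\ubar$, and let $p_0=\eps$. Let $k$ be the index with $w_k<p\le w_{k+1}$. Put $\xi_j=u_{j+1}$ for $j<k$, and let $\xi_k\in I_k$ satisfy $|\xi_k-u_k|=p-w_k$. Denote by $I_j'$ the interval between $u_j$ and $\xi_j$. Then
\[
\sum_{j\le k}|I_j'|=p,\qquad \sum_{j\le k}|I_j'|\,y_j=E_p(w),
\]
and every $I_j'$ lies within $2\eps$ of $\ubar$. We have $f_j(u_j)=f(u_j)$ and $\sgn(\Delta_j)(f_j-f)\le0$ on $I_j$. Therefore
\[
\int_{I_j'}f_j'=\sgn(\Delta_j)\big(f_j(\xi_j)-f(u_j)\big)
\le\sgn(\Delta_j)\big(f(\xi_j)-f(u_j)\big)
\le|I_j'|\big(f'(\ubar)+\delta\big).
\]
By \eqref{PG}, the measure $\sum_{j\le k}\int_{I_j'}\pi(y_j+\tau f_j'(\xi))\,d\xi$ is bounded by $\widetilde\mu$ and has mass $p$. Its first moment is at most the right side of \eqref{onestep}. The third expression in \eqref{Ep} completes the proof for (G).

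\medskip
Step 2: A lower bound on $\wt$ for (NT) and (MH). Put $\nu=\lambda f'(\ubar)$, and define $\vartheta\in[0,1)$ and $z_j$ by
\[
\begin{array}{lll}
\vartheta=\frac12+\nu,&\quad z_j=y_j,&\quad\text{for (NT)},\\[2pt]
\vartheta=\nu,&\quad z_j=x_{j+1},&\quad\text{for (MH) if }\nu\ge0,\\[2pt]
\vartheta=1+\nu,&\quad z_j=x_j,&\quad\text{for (MH) if }\nu<0.
\end{array}
\]
In each case the $z_j$ are the centers of the new cells, and $z_j=x_{j+1}-\vartheta h+\nu h$. Let $J=[\ubar-4\eps,\ubar+4\eps]$ and $\omega=\max_J|\lambda f'-\nu|$, so that $\omega\to0$ as $\eps\to0$. We claim that, for small $\eps$, there is $c=c(\eps)>0$ such that
\begin{equation}\label{claim}
\wt(z_j)\ge
\begin{cases}
w_j+\big(B(\vartheta,\theta_j)-C\omega\big)|\Delta_j|&\text{if }w_{j+1}\le\eps,\\
c&\text{if }w_{j+1}>\eps,
\end{cases}
\end{equation}
where $C$ is an absolute constant. We shall use the following observation. If $w_k\le\eps$, then $|u_i-\ubar|\le2\eps$ and $|s_i|\le|\Delta_{i-1}|\le\eps$ for all $i\le k$. Hence the values $u_i^*$, $u_i^\pm$, and $u_i\pm s_i/2$ lie within $3\eps$ of $\ubar$.

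For (NT) we have $\wt(z_j)=w_j+\beta_j|\Delta_j|$. If $w_{j+1}\le\eps$, the numbers $\nu_j,\nu_{j+1},\nu_j^*$ are within $\omega$ of $\nu$, and \eqref{beta} gives $|\beta_j-B(\vartheta,\theta_j)|\le C\omega$. Otherwise, $\wt(z_j)\ge\beta_0w_{j+1}\ge\beta_0\eps$.

For (MH) we have
\begin{equation}\label{wMH}
\wt(x_j)=w_j-C_{j-1}|\Delta_{j-1}|+D_j|\Delta_j|\ge\tfrac49w_j+D_j|\Delta_j|,
\end{equation}
because $|\Delta_{j-1}|\le w_j$. Suppose first that $\nu\ge0$. Then $\wt(z_j)\ge w_j+(1-C_j)|\Delta_j|$. If $w_{j+1}\le\eps$, it follows from \eqref{upw}, \eqref{rho}, and \eqref{CD} that
\[
C_j\le(\nu+\omega)\rho_j^+\le\nu\big(1-\tfrac12(1-\nu)\theta_j\big)+C\omega=1-B(\vartheta,\theta_j)+C\omega .
\]
Otherwise, $\wt(z_j)\ge\frac49\eps$ by \eqref{wMH}.

Suppose next that $\nu<0$, and take $\eps$ so small that $\lambda f'\le\nu/2$ on $J$. By \eqref{upw}, $F(a,b)=f(b)$ for $a,b\in J$. If $w_{j+1}\le\eps$, then $C_{j-1}=0$ and, when $\Delta_j\ne0$,
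\[
D_j\ge(|\nu|-\omega)\rho_j^-\ge|\nu|\big(1+\tfrac12(1+\nu)\theta_j\big)-C\omega=B(\vartheta,\theta_j)-C\omega .
\]
If $w_j\ge\eps/2$, then $\wt(z_j)\ge\frac29\eps$ by \eqref{wMH}. There remains the case $w_j<\eps/2$ and $w_{j+1}>\eps$, in which $\Delta_j$ may be a strong jump. Here $|u_{j+1}^--u_j^-|\ge|\Delta_j|/3>\eps/6$. Let $\xi$ be the point at distance $\eps/6$ from $u_j^-$ in the direction of $u_{j+1}^-$. The points $u_j^\pm$ and $\xi$ belong to $J$, and $F(u_j^+,\cdot)$ is monotone. Hence
\[
\wt(z_j)\ge D_j|\Delta_j|\ge\lambda|f(\xi)-f(u_j^-)|\ge|\nu|\eps/12 .
\]
This proves \eqref{claim} in all cases.

\medskip
Step 3: Conclusion for (NT) and (MH). Reducing $\delta$, we may assume that $\vartheta':=\vartheta+\lambda\delta/2\le1$. Fix $\eps$ so small that Step 2 applies and $C\omega\le\lambda\delta/4$. Let $\wh$ be the function of Lemma \ref{linear} with parameters $\vartheta'$ and $b=\tau(f'(\ubar)+\delta/2)$. Its nodes are the points $z_j$ of Step 2. Since $\del_\vartheta B\le-\frac12$, inequality \eqref{claim} gives
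\[
\wt(z_j)\ge\min\big(\wh(z_j),c\big).
\]
Let $\check w$ be the piecewise linear function with these minima as nodal values, and set $p_0=\frac c2\min(1,\lambda\delta)$. The functions $(p-\check w)^+$ and $(p-\wh)^+$ can differ only on an interval $[z_j,z_{j+1}]$ with $\wh(z_j)<p$ and $\wh(z_{j+1})>c$. There is at most one such interval, and the integral of $(p-\check w)^+$ over it is at most $hp^2/(2(c-p))\le hp^2/c\le p\tau\delta/2$. By Lemma \ref{linear},
\[
E_p(\wt)\le E_p(\check w)\le E_p(\wh)+\tfrac12p\tau\delta\le E_p(w)+p\tau\big(f'(\ubar)+\delta\big). \qedhere
\]
\end{proof}

\section{Global estimates and convergence analysis}

\subsection{A global entropy inequality}

When \eqref{onestep} is summed over many steps, the only error comes from the loss of total variation.

\begin{lemma}[Global entropy inequality]\label{global}
Let $\ubar,\delta,\eps,p_0$ be as in Lemma \ref{tail}. Let $v^n=S^nv^0$, $0\le n\le N$, have values in $I$, and let $w^n$ be the total flux function of $|\del_xv^n|$. Assume that $|v^0(-\infty)-\ubar|\le\eps$, that $0<p\le\min(p_0,\TV(v^N))$, and that the jumps of $v^0$ lie in $[-K,K]$. Then, with $R=K+LN\tau+h$,
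\begin{equation}\label{glob}
E_p(w^N)\le E_p(w^0)+pN\tau\big(f'(\ubar)+\delta\big)+2R\big(\TV(v^0)-\TV(v^N)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\wt^{\,n}$ be obtained from $v^n$ as in Section 4. By \eqref{TVD},
\[
0\le\wt^{\,n}-w^{n+1}\le\TV(v^n)-\TV(v^{n+1}).
\]
Both $\wt^{\,n}$ and $w^{n+1}$ vanish for $x<-R$ and are at least $p$ for $x>R$. The first expression in \eqref{Ep} therefore gives
\[
E_p(w^{n+1})\le E_p(\wt^{\,n})+2R\big(\TV(v^n)-\TV(v^{n+1})\big).
\]
Since $v^n(-\infty)$ does not depend on $n$, Lemma \ref{tail} applies at every step. Summing over $n$ yields \eqref{glob}.
\end{proof}

\subsection{Convergence analysis}

The limit of the numerical variation may be larger than the variation of the limit, because overshoots can survive in a thin layer. We therefore keep track of both.

\begin{lemma}[Compactness]\label{compact}
Every admissible sequence has a subsequence along which, for every $t\ge0$,
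\[
u_h(t)\to u(t)\ \text{ in }L^1_{\rm loc}(\RR),\qquad
\mu_h(t):=|\del_xu_h(t)|\to\mu(t)\ \text{ weakly-$*$}.
\]
The function $u$ is a BV solution of \eqref{claw}. The measures $\mu(t)$ have mass at most $V$, are weakly Borel measurable in $t$, and satisfy $\mu(t)\ge|\del_xu(t)|$.
\end{lemma}

\begin{proof}
The convergence of $u_h(t)$ and the regularity of $u$ follow from \eqref{TVD} and the theorems of Helly and Ascoli. Let $\phi\in C_c^2(\RR)$ have primitive $\Phi$. For $v=u_h(t)$, identity \eqref{kernel} gives
\[
\begin{aligned}
\int(Sv-v)\phi\,dx&=-\sum_j\Delta_j\int\big(\Phi(y)-\Phi(y_j)\big)\,dP_j(y)\\
&=-\tau\sum_j(g_{j+1}-g_j)\phi(y_j)+O(\tau^2)
=\tau\int f(v)\phi'\,dx+O(\tau^2+\tau h).
\end{aligned}
\]
Summing in time shows that $u$ is a weak solution with data $u_0$.

By \eqref{TVD}, the change of $\int\phi\,d\mu_h(t)$ in one step is at most
\[
L\tau V\|\phi'\|_\infty+\|\phi\|_\infty\big(\TV(v)-\TV(Sv)\big).
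\]
These functions of $t$ thus have uniformly bounded variation on bounded intervals. Helly's theorem, applied to a countable dense family of test functions, gives the convergence of $\mu_h(t)$ for every $t$ and the measurability of the limit. The remaining assertions follow from lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLax}]
Given a convergent subsequence, we pass to a further one as in Lemma \ref{compact}. Let $\gamma$ be one of the $C^1$ curves of Section 2.1, and put
\[
m(t)=\mu(t)\big(\{\gamma(t)\}\big).
\]
This function is Borel measurable, hence approximately continuous at almost every time. Fix such a time $t_0>0$ at which \eqref{RH} holds. Write $x_0=\gamma(t_0)$ and $m_0=m(t_0)$, so that $m_0\ge|u_+-u_-|>0$. There are $r_k\downarrow0$ such that $m(t_0+r_k)\to m_0$. We shall prove that $\sigma\le f'(u_-)$.

\medskip
Step 1: Localization. Let $K=L+|\sigma|+2$ and $Q_k=[x_0-Kr_k,x_0+Kr_k]$. For each $k$ we select one member $u_h$ of the subsequence, with $h,\tau\le r_k/k$, such that
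\begin{align}
&\mu_h(t_0)(Q_k)\le\mu(t_0)(Q_k)+1/k,\label{a}\\
&\mu_h(t)\big(\{x:|x-\gamma(t)|<r_k/k\}\big)\ge m(t)-1/k\qquad\text{for }t=t_0\text{ and }t=t_0+r_k,\label{b}\\
&\int_{Q_k}|u_h(t_0)-u(t_0)|\,dx\le r_k/k.\label{c}
\end{align}
This is possible by Lemma \ref{compact}, because $Q_k$ is compact and the intervals in \eqref{b} are open.

Let $v^0$ be the grid function that equals $u_h(t_0)$ on $Q_k$ and has no jumps outside $Q_k$. Let $v^n=S^nv^0$, and let $N$ be the number of time steps between $t_0$ and $t_0+r_k$, so that $|N\tau-r_k|\le\tau$. By locality, $v^N=u_h(t_0+r_k)$ for $|x-x_0|<Kr_k-LN\tau$. For large $k$ this set contains the interval in \eqref{b} at time $t_0+r_k$.

We now rescale by $x\mapsto(x-x_0)/r_k$ and $t\mapsto t/r_k$, keeping the same notation. This preserves the schemes and the ratio $\tau/h$. After rescaling, $h\to0$, $N\tau\to1$, and the jumps of $v^0$ lie in $[-K,K]$.

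\medskip
Step 2: The rescaled limits. Since $\mu(t_0)(Q_k)\to m_0$, inequality \eqref{a} gives
\[
\TV(v^N)\le\TV(v^0)\le m_0+o(1).
\]
By \eqref{b}, the measure $|\del_xv^0|$ has mass at least $m_0-o(1)$ within distance $o(1)$ of $0$. Likewise, $|\del_xv^N|$ has mass at least $m_0-o(1)$ within distance $o(1)$ of $\sigma=\gamma'(t_0)$. Therefore
\begin{equation}\label{lim}
\TV(v^0)-\TV(v^N)\to0,\qquad |\del_xv^0|\to m_0\delta_0,\qquad |\del_xv^N|\to m_0\delta_\sigma .
\end{equation}
All these measures are supported in a fixed bounded interval. The variation of $v^0$ on $(-\infty,-1)$ tends to zero, and by \eqref{c} its average over $(-K,-1)$ tends to $u_-$. Hence $v^0(-\infty)\to u_-$.

\medskip
Step 3: Conclusion. Fix $\delta>0$, take $\eps$ and $p_0$ from Lemma \ref{tail} with $\ubar=u_-$, and fix $0<p<\min(p_0,m_0)$. By \eqref{lim}, we have $E_p(w^0)\to0$ and $E_p(w^N)\to p\sigma$. Lemma \ref{global} applies for large $k$, with $R$ bounded. Letting $k\to\infty$ in \eqref{glob}, we find
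\[
p\sigma\le p\big(f'(u_-)+\delta\big).
\]
As $\delta$ is arbitrary, $\sigma\le f'(u_-)$.

The reflection $x\mapsto-x$ turns each scheme for $f$ into the same scheme for $-f$. For (MH), the numerical flux becomes $-F(b,a)$, which again satisfies \eqref{upw}. The inequality just proved, applied to the reflected sequence, reads $-\sigma\le-f'(u_+)$. This completes the proof of \eqref{Lax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconv}]
By Theorem \ref{thmLax} and Lemma \ref{LaxOl}, almost every jump of every subsequential limit satisfies \eqref{Oleinik}. Each limit is therefore the entropy solution. Since that solution is unique, the whole sequence converges.
\end{proof}

\section*{Appendix}

The three examples below prove Theorem \ref{thmfail}. The first two use the even $C^1$ flux
\[
f(u)=\begin{cases}(1-u^2)(4u^2-1),&|u|\le1,\\ -6(|u|-1),&|u|\ge1.\end{cases}
\]
It is convex for $u^2\le5/24$ and concave on the two remaining half-lines, and $\max|f'|=6$. Since $f(0)=-1<0=f(\pm1)$, the stationary jump from $-1$ to $1$ violates \eqref{Oleinik}.

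\paragraph{Example 1}
Consider scheme (G). The entropy solutions of the Riemann problems with states
\[
(u_-,u_+)=(-1,3),\quad(3,1),\quad(-1,-3),\quad(-3,1)
\]
are single jumps, with respective speeds $-3$, $-6$, $6$, and $3$. For the second and third this holds because $f$ is affine between the states. For the first, \eqref{Oleinik} reads $f(u)\ge-3(u+1)$ on $[-1,3]$. This is clear on $[1,3]$, and on $[-1,1]$ it follows from $(1-u)(4u^2-1)\ge-2$. The fourth case is the mirror image of the first.

Take $h=1/(2m+1)$, interfaces at the multiples of $h$, and $\tau=2h/3$, so that the Courant number is $4$. Let
\[
u_0=-1\ \text{ for }x<0,\qquad u_0=3\ \text{ for }0<x<1,\qquad u_0=1\ \text{ for }x>1 .
\]
At each step the upward jump moves two cells to the left and the downward jump moves four cells to the left, so averaging has no effect. After $m$ steps they lie at $-2mh$ and $(1-2m)h$, one cell apart. In the next step they cross and land at $-(2m+2)h$ and $-(2m+3)h$. By \eqref{LTS}, the values from left to right are then $-1,-3,1$.

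In the following step the downward jump moves four cells to the right and the upward jump moves two cells to the right. This restores the configuration reached after $m$ steps, and the motion is periodic from then on. As $m\to\infty$, the limit for $t>1/3$ is the stationary jump from $-1$ to $1$ at $x=-1$, which is not admissible.

\paragraph{Example 2}
Consider scheme (MH) with the Godunov flux, $u_0=\sgn x$, and a cell centered at the origin. The cell averages are $\dots,-1,-1,0,1,1,\dots$, and the only non-zero slope is $s_0=1$. Since $f(\pm\frac12)=0$, the two extrapolated values in the central cell are $\pm\frac12$. The numerical fluxes on its two sides are
\[
\min_{[-1,-1/2]}f=0\qquad\text{and}\qquad\min_{[1/2,1]}f=0,
\]
and all other fluxes equal $f(\pm1)=0$. The numerical solution is thus stationary for every $\lambda$, and its limit $\sgn x$ is not admissible.

\paragraph{Example 3}
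Consider scheme (NT) with $\lambda=1$. Let $\nu=(8-\sqrt{57})/6\approx0.075$, so that $\nu-\frac38\nu^2=\frac7{96}$. We define an even $C^1$ flux by $f(u)=\nu(3-|u|)$ for $|u|\ge1$, and by letting $f'$ be the piecewise linear function on $[0,1]$ with values $0,H,H,-\nu$ at the points $0,\frac1{10},\frac9{10},1$. We choose $H$ so that $f(0)=-\frac1{12}$. This gives $\frac9{10}H=\frac{41}{20}\nu+\frac1{12}$, that is, $H\approx0.263$. The flux has two inflection points and satisfies \eqref{CFL}.

Let $U_0=0$ and $U_k=\sgn(k)(3-2^{2-|k|})$ for $k\ne0$. At time $n\tau$, assign the value $U_k$ to the cell centered at $kh/2$, for all $k$ with the parity of $n$. The minmod slopes are $s_0=2$ and $s_k=\frac34\,2^{2-|k|}$ for $k\ne0$. Consequently $g_k=f(U_k^*)+s_k/8$ is given by
\[
g_0=\tfrac16,\qquad g_k=\big(\nu-\tfrac38\nu^2+\tfrac3{32}\big)2^{2-|k|}=\tfrac16\,2^{2-|k|}\quad(k\ne0).
\]
Scheme \eqref{NTs} then amounts to
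\[
U_k=\tfrac12(U_{k-1}+U_{k+1})-(g_{k+1}-g_{k-1}),
\]
which is checked directly for $k=0$, for $|k|=1$, and for $|k|\ge2$. We obtain an admissible sequence with total variation $6$ and limit $3\sgn x$. Since $f(0)<0=f(\pm3)$, this limit is not an entropy solution.

\end{document}
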